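# A short proof of the direct and inverse theorems for approximation with Jacobi weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopotun, Leviatan and Shevchuk proved a Jackson theorem in Jacobi-weighted $L_p$ for all $0<p\le\infty$ and all $n\ge k$. We give a self-contained proof that treats all degrees, all $p$, and interior and endpoint intervals in the same way. It rests on one averaged identity for finite differences. Even the classical Whitney theorem is not assumed, since it follows from that identity by truncation. We also prove their theorem for derivatives and their matching inverse theorem.

## 1. Results and earlier work

Let $\varphi(x)=\sqrt{1-x^2}$ and $w(x)=(1-x)^\alpha(1+x)^\beta$. Fix $k\in\mathbb N$ and $0<p\le\infty$. Write $\|\cdot\|_J$ for the $L_p(J)$ quasi-norm and $\mathbb P_n$ for the polynomials of degree less than $n$, and put
$$E_n(f,J)_w=\inf_{P\in\mathbb P_n}\|w(f-P)\|_J .$$
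We omit $J$ when $J=[-1,1]$. Call $w$ *admissible* if $w\in L_p$, that is, if $\alpha,\beta>-1/p$ for $p<\infty$ and $\alpha,\beta\ge0$ for $p=\infty$.

We label a $k$th difference by its two extreme nodes $x,y\in[-1,1]$:
$$\Delta f(x,y)=\sum_{i=0}^k(-1)^i\binom ki f\Big(x+\frac ik(y-x)\Big).$$
For $\alpha,\beta\ge0$ define the symmetric function
$$Df(x,y)=(1-\max\{x,y\})^\alpha\,(1+\min\{x,y\})^\beta\,|\Delta f(x,y)|,$$
extended by zero outside $[-1,1]^2$, and set
$$D_hf(z)=Df\big(z-\tfrac12kh\varphi(z),\,z+\tfrac12kh\varphi(z)\big),\qquad \omega_k(f,t)_w=\sup_{0<h\le t}\|D_hf\|.$$
The modulus $\omega^\varphi_{k,r}(f^{(r)},t)_{\alpha,\beta,p}$ of [1, 2] is exactly $\omega_k(f^{(r)},t)_{w\varphi^r}$. As there, $f\in\mathbb B^r_p(w)$ means that $w\varphi^rf^{(r)}\in L_p$ and, if $r\ge1$, that $f^{(r-1)}$ is locally absolutely continuous on $(-1,1)$.

The main theorem is the following. The case $\vartheta=1$ is [1, Theorem 1.4].

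**Theorem 1.** *Let $0<p\le\infty$, $\alpha,\beta\ge0$, $0<\vartheta\le1$ and $wf\in L_p$. Then*
$$E_n(f)_w\le C\,\omega_k(f,\vartheta/n)_w,\qquad n\ge k.$$

Its two companions are [1, Theorems 1.5 and 1.6]. In both, $1\le p\le\infty$, $r\ge0$ is an integer, $w$ is admissible, and $\alpha,\beta\ge-r/2$.

**Theorem 2.** *If $f\in\mathbb B_p^r(w)$, then*
$$E_n(f)_w\le Cn^{-r}\omega_k(f^{(r)},1/n)_{w\varphi^r},\qquad n\ge k+r.$$

**Theorem 3.** *Let $wf\in L_p$ and $E_n=E_n(f)_w$, and suppose that $\sum_n rn^{r-1}E_n<\infty$. Then $f\in\mathbb B^r_p(w)$. For $N\in\mathbb N$, $t>0$ and $X=\max\{N,1/t\}$,*
$$\omega_k(f^{(r)},t)_{w\varphi^r}\le C\sum_{n>X}rn^{r-1}E_n+Ct^k\sum_{N\le n\le X}n^{k+r-1}E_n+C(N)\,t^kE_{k+r}.$$
*The last term can be omitted if $N\le k+r$.*

Constants $C$ depend only on $k,r,p,\alpha,\beta$, and on $\vartheta$ or the parameter $\Lambda$ below where these occur.

### Earlier proofs

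For $p\ge1$ and large $n$, the Jackson inequality with the weighted Ditzian–Totik modulus [3] is due to Ky [4]. Kopotun [5, 6] treated much wider classes of weights. His moduli contain local errors of best approximation as separate terms.

The only proof of the full Theorem 1 that I know is the one in [1]. It has two parts.

- For large $n$ it quotes the Jackson estimate [2, Corollary 4.4].
- For small $n$ it proves a weighted Whitney inequality [1, Sections 2–3]. This uses the Whitney–Brudnyi–Storozhenko theorem and the equivalence of ordinary and averaged moduli (see [7, 8]). It also needs a five-part lemma on an implicitly defined change of variable, and separate interior and endpoint arguments.

For Theorem 2, the paper [1] further uses a second Whitney inequality, the main-part moduli of [3], and the equivalence of its moduli with those of [3].

### What is new

The theorems are known; the contribution is the proof, which uses none of the results just listed. There are three simplifications.

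1. The pointwise inequality (3) shows that a function with small differences is close to a bounded function. This gives Whitney's theorem directly in averaged form, even for $p<1$. The usual route needs Marchaud's inequality and the comparison of the two moduli (see [9]).
2. The same inequality inserts the weight on an arbitrary interval, with no cases and no implicit functions.
3. One gluing lemma covers every $n\ge k$ and every admissible weight, so it yields both Theorems 1 and 2.

Several ingredients are classical. Proving Whitney's theorem by contradiction is standard, as is averaging to show that exact solutions of $\Delta g=0$ are bounded and smooth; both appear in [9]. Gluing by polynomial approximations of step functions is the method of DeVore, Leviatan and Yu [10]. Theorem 3 is proved by Bernstein's telescoping argument, as in [1].

Sections 2 and 3 contain the whole proof of Theorem 1.

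### Conventions

Put $\rho=\min\{1,p\}$, so that $\|\cdot\|_J^\rho$ is subadditive. We write $\operatorname{avg}$ for a mean value. Best approximations exist because $\mathbb P_n$ is finite-dimensional.

For an interval $J\subset[-1,1]$, let $J^\varepsilon$ be $J$ with a piece of length $\varepsilon|J|$ removed from each end. The functions $1\pm x$ are affine and nonnegative on $J$, so
$$1\pm y\ge\varepsilon(1\pm x)\qquad(x\in J,\ y\in J^\varepsilon).\tag{1}$$
Let $\delta(J)=\int_Jdx/\varphi(x)$ be the length of $\arccos J$. If $z$ is the midpoint of $J$, then
$$\tfrac12\,\delta(J)\max_J\varphi\le|J|\le\delta(J)\,\varphi(z).\tag{2}$$
The first inequality holds because $|J|=\int_{\arccos J}\sin\theta\,d\theta$ and the sine is concave and nonnegative on $[0,\pi]$. The second holds because $1/\varphi$ is convex.

## 2. Local approximation

Let $J$ be an interval, $Y=J^{1/3}$ its middle third, and $Z=J^{1/(3k)}$. Start from the identity
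$$g(x)=\Delta g(x,y)-\sum_{i=1}^k(-1)^i\binom ki g\Big(x+\frac ik(y-x)\Big).$$
If $x\in J$ and $y\in Y$, every node in the sum lies in $Z$. Taking $\rho$th powers and averaging over $y\in Y$ gives
$$|g(x)|^\rho\le\operatorname*{avg}_{y\in Y}|\Delta g(x,y)|^\rho+C\operatorname*{avg}_Z|g|^\rho,\qquad x\in J.\tag{3}$$

**Lemma 1 (Whitney's inequality).** *For every $g\in L_\rho(J)$ there is $q\in\mathbb P_k$ with*
$$\operatorname*{avg}_J|g-q|^\rho\le C\operatorname*{avg}_{J\times J}|\Delta g|^\rho .$$

*Proof.* By scaling, take $J=[0,1]$. Integrating each term first in $y$ shows that $\Delta$ is bounded from $L_\rho(J)$ to $L_\rho(J^2)$, and from $L_1(J)$ to $L_1(J^2)$.

Suppose the lemma fails. After subtracting best approximations and normalizing, we obtain functions $g_\nu$ with
$$\int|g_\nu|^\rho=1=\min_{q\in\mathbb P_k}\int|g_\nu-q|^\rho,\qquad \iint|\Delta g_\nu|^\rho\to0.$$
By (3), $|g_\nu|^\rho\le\eta_\nu+B$, where $B$ is a constant, $\eta_\nu\ge0$ and $\int\eta_\nu\to0$.

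Let $u_\nu$ equal $g_\nu$ where $|g_\nu|^\rho\le2B$, and $0$ elsewhere. Then $|g_\nu-u_\nu|^\rho\le2\eta_\nu$, so $g_\nu-u_\nu\to0$ in $L_\rho$. Hence $\Delta u_\nu\to0$ in $L_\rho$. Since the $u_\nu$ are uniformly bounded, $\Delta u_\nu\to0$ in $L_1$ as well.

Consider the operator
$$Tu(x):=u(x)-\int_0^1\Delta u(x,y)\,dy=\sum_{i=1}^k(-1)^{i+1}\binom ki\frac ki\int_{(1-i/k)x}^{(1-i/k)x+i/k}u(v)\,dv.$$
Pass to a subsequence along which $u_\nu$ converges weakly in $L_2$. Then $Tu_\nu$ converges pointwise and boundedly, hence in $L_1$. Also $u_\nu-Tu_\nu\to0$ in $L_1$. Thus $u_\nu\to u$ in $L_1$ for some $u$, and $\Delta u=0$ and $u=Tu$ almost everywhere.

The operator $T$ maps $L_1$ into $C[0,1]$, and $C^m[0,1]$ into $C^{m+1}[0,1]$. So $u$ has a smooth representative, for which $\Delta u=0$ everywhere. Dividing by $(y-x)^k$ and letting $y\to x$ gives $u^{(k)}=0$. Therefore $g_\nu\to u\in\mathbb P_k$ in $L_\rho$, a contradiction. ∎

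**Lemma 2 (weighted form).** *Let $\alpha,\beta\ge0$ and $wf\in L_p$. For every interval $J\subset[-1,1]$, with $\delta=\delta(J)$,*
$$E_k(f,J)_w\le C\Big(\operatorname*{avg}_{0<h\le\delta/k}\|D_hf\|_J^p\Big)^{1/p}.$$
*For $p=\infty$ the right side means $C\sup_{0<h\le\delta/k}\|D_hf\|_J$.*

*Proof.* The weight has a positive minimum on $Z$, so $f\in L_\rho(Z)$. Choose $q$ by Lemma 1 on $Z$, and apply (3) to $f-q$:
$$|f(x)-q(x)|^\rho\le\operatorname*{avg}_{y\in Y}|\Delta f(x,y)|^\rho+C\operatorname*{avg}_{Z\times Z}|\Delta f|^\rho,\qquad x\in J.$$
By (1), $w(x)|\Delta f(u,v)|\le(3k)^{\alpha+\beta}Df(u,v)$ whenever $u,v\in Z\cup\{x\}$. Hence
$$|w(x)(f(x)-q(x))|^\rho\le C\operatorname*{avg}_{y\in J}Df(x,y)^\rho+C\operatorname*{avg}_{J\times J}(Df)^\rho .$$
Taking the $L_{p/\rho}(J)$ norm and using Hölder's inequality gives
$$\|w(f-q)\|_J\le C|J|^{-1/p}\|Df\|_{L_p(J\times J)}.$$

By symmetry we may restrict to $x<y$. Substitute $z=(x+y)/2$ and $h=(y-x)/(k\varphi(z))$. Then $Df(x,y)=D_hf(z)$ and $dx\,dy=k\varphi(z)\,dz\,dh$. By (2), $kh\le\delta([x,y])\le\delta$ and $\varphi(z)\le2|J|/\delta$. So for $p<\infty$,
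$$\frac1{|J|}\iint_{J\times J}(Df)^p\le\frac{4k}\delta\int_0^{\delta/k}\|D_hf\|_J^p\,dh .$$
For $p=\infty$, the substitution preserves null sets, so Fubini's theorem gives $\|Df\|_{L_\infty(J\times J)}\le\sup_{0<h\le\delta/k}\|D_hf\|_J$. ∎

## 3. Gluing

In this section $w$ is any admissible weight. For $M\in\mathbb N$ put
$$x_j=\cos(j\pi/M),\qquad I_j=[x_j,x_{j-1}]\quad(1\le j\le M),\qquad J_j=I_j\cup I_{j+1}\quad(1\le j<M).$$
We need two elementary estimates.

**Growth of polynomials.** Let $H=[a,b]\subset[-1,1]$ and $w_H=(1-a)^\alpha(1+b)^\beta$. For $x=a+\sigma(b-a)\in H$,
$$1-\sigma\le\frac{1-x}{1-a}\le1,\qquad \sigma\le\frac{1+x}{1+b}\le1.$$
In particular $w(x)/w_H\le(1-\sigma)^{\min(\alpha,0)}\sigma^{\min(\beta,0)}$, which belongs to $L_p(0,1)$. We obtain
$$\|w\|_H\le Cw_H|H|^{1/p},\qquad w\ge\varepsilon^{|\alpha|+|\beta|}w_H\ \text{ on }H^\varepsilon.\tag{4}$$

Let $I\subset H$ be an interval, $\lambda=|H|/|I|$ and $q\in\mathbb P_k$. Scale $I$ to $[0,1]$ and bound the coefficients of $q$ by its quasi-norm on the middle third. This gives $\max_H|q|\le C\lambda^{k-1}|I|^{-1/p}\|q\|_{I^{1/3}}$. Since $I^{1/3}\subset H^{1/(3\lambda)}$, (4) yields
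$$\|wq\|_H\le C\lambda^A\|wq\|_I,\qquad A=k-1+1/p+|\alpha|+|\beta|.\tag{5}$$

Now $|I_j|=2\sin\frac\pi{2M}\sin\frac{(2j-1)\pi}{2M}$. The last sine is at least $1/M$, and it changes by at most $\pi/M$ when $j$ changes by one. Hence $|I_i|\le(1+\pi|i-j|)|I_j|$, and the convex hull of $I_i\cup I_j$ has length at most $\pi(1+|i-j|)^2|I_j|$. By (5),
$$\|wq\|_{I_i}\le C(1+|i-j|)^{2A}\|wq\|_{I_j},\qquad q\in\mathbb P_k.\tag{6}$$

**Jackson's kernel.** Fix an integer $s$ with $(2s-1-2A)\rho\ge2$. For $m\in\mathbb N$ let
$$K(u)=\kappa\Big(\frac{\sin(mu/2)}{m\sin(u/2)}\Big)^{2s},\qquad\text{with $\kappa$ chosen so that }\int_{-\pi}^\pi K=1.$$
This is an even nonnegative trigonometric polynomial of degree $s(m-1)$. The quotient is at least $2/\pi$ for $|u|\le\pi/m$. Its absolute value is at most $\min\{1,\pi/(m|u|)\}$ for $|u|\le\pi$. Hence $\kappa\asymp m$, and
$$\int_{\tau\le|u|\le\pi}K(u)\,du\le C(1+m\tau)^{1-2s},\qquad\tau\ge0.\tag{7}$$

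**Lemma 3.** *Let $wf\in L_p$, $n\ge k$ and $M=\Lambda n$, where $\Lambda\ge2$ is an integer. Put $e_j=E_k(f,J_j)_w$. Then*
$$E_n(f)_w\le C\|(e_j)\|_{\ell_p}.$$

*Proof.* Let $q_j\in\mathbb P_k$ attain $e_j$, let $d_j=q_j-q_{j-1}$, and let $\chi_j$ be the indicator function of $[-1,x_j]$. The piecewise polynomial
$$S=q_1+\sum_{j=2}^{M-1}d_j\chi_j$$
equals $q_1$ on $J_1$ and $q_j$ on $I_{j+1}$, apart from the knots. Also $I_j\subset J_{j-1}\cap J_j$. Therefore
$$\|w(f-S)\|\le\|(e_j)\|_{\ell_p},\qquad\|wd_j\|_{I_j}\le C(e_{j-1}+e_j).\tag{8}$$

Take $m=\lceil(n-k+1)/s\rceil$. Then $s(m-1)\le n-k$ and $m\ge n/(ks)=M/(ks\Lambda)$. The formula
$$R_j(\cos\theta)=\int_{-\pi}^\pi\chi_j(\cos(\theta+u))K(u)\,du$$
defines an algebraic polynomial $R_j$ of degree at most $n-k$. Thus
$$P=q_1+\sum_{j=2}^{M-1}d_jR_j\in\mathbb P_n.$$

If $\cos\theta\in I_i$ and $|u|<(|i-j|-1)\pi/M$, then $\chi_j(\cos(\theta+u))=\chi_j(\cos\theta)$. So (7) gives $|\chi_j-R_j|\le C(1+|i-j|)^{1-2s}$ on $I_i$. Since $S-P=\sum_jd_j(\chi_j-R_j)$, estimate (6) and the choice of $s$ give
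$$\|w(S-P)\|_{I_i}^\rho\le C\sum_j(1+|i-j|)^{-2}\|wd_j\|_{I_j}^\rho .$$
Convolution with a summable sequence is bounded on $\ell_{p/\rho}$. Hence $\|w(S-P)\|\le C\|(\|wd_j\|_{I_j})_j\|_{\ell_p}$, and (8) completes the proof. ∎

**Proof of Theorem 1.** Take $\Lambda=\lceil2\pi/\vartheta\rceil$. Every $J_j$ has the same value $\delta(J_j)=\delta=2\pi/M\le\vartheta/n$, and almost every point lies in at most two of these intervals. By Lemmas 3 and 2,
$$E_n(f)_w^p\le C\sum_je_j^p\le C\operatorname*{avg}_{0<h\le\delta/k}\sum_j\|D_hf\|_{J_j}^p\le C\,\omega_k(f,\vartheta/n)_w^p .$$
For $p=\infty$, omit the powers and replace the sums and the average by suprema. ∎

## 4. Derivatives

From now on $1\le p\le\infty$ and $w$ is admissible.

**Lemma 4.** *If $f\in\mathbb B^1_p(w)$ and $J\subset[-1,1]$ is an interval, then*
$$E_1(f,J)_w\le C\delta(J)\|w\varphi f'\|_J.$$
*In particular, $wf\in L_p$.*

*Proof.* Let $J=[a,b]$ have midpoint $c$, and put $\delta=\delta(J)$. For $c\le u<b$ we have $1+u\le1+b\le2(1+u)$. Hence $w_{[u,b]}\le Cw(u)$, and (2) gives $b-u\le\sqrt2\,\delta\varphi(u)$. By Minkowski's integral inequality, (4) and Hölder's inequality,
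$$\begin{aligned}\|w(f-f(c))\|_{[c,b]}&\le\int_c^b|f'(u)|\,\|w\|_{[u,b]}\,du\\&\le C\delta^{1/p}\int_c^b|w\varphi f'|\,\varphi^{-(1-1/p)}\le C\delta\|w\varphi f'\|_J .\end{aligned}$$
The half $[a,c]$ is symmetric. ∎

**Proof of Theorem 2.** Lemma 3 with $k=1$ and $\Lambda=2$, together with Lemma 4, gives $E_n(f)_w\le Cn^{-1}\|w\varphi f'\|$ for $f\in\mathbb B^1_p(w)$. Subtracting an arbitrary element of $\mathbb P_n$ from $f$ gives
$$E_n(f)_w\le Cn^{-1}E_{n-1}(f')_{w\varphi},\qquad n\ge2.$$
Apply this $r$ times. The weights $w\varphi^\nu$ are admissible, and Lemma 4 shows successively that $w\varphi^\nu f^{(\nu)}\in L_p$ for $\nu=r-1,\dots,0$.

For $n\ge k+r$ we have $n-r\ge n/(r+1)$. The exponents of $w\varphi^r$ are nonnegative, so Theorem 1 with $\vartheta=1/(r+1)$ yields
$$E_n(f)_w\le Cn^{-r}E_{n-r}(f^{(r)})_{w\varphi^r}\le Cn^{-r}\omega_k(f^{(r)},1/n)_{w\varphi^r}.\qquad∎$$

## 5. The inverse theorem

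The next two lemmas are known and are quoted without proof in [1]. We prove them to keep the paper self-contained. Lemma 5 is the weighted Bernstein inequality [3, (8.1.3)]. Lemma 6 is from [2], whose proof of its first inequality we follow.

**Lemma 5.** *If $P\in\mathbb P_n$, then $\|w\varphi P'\|\le Cn\|wP\|$.*

*Proof.* Use the notation of Section 3 with $M=m=n$, and put
$$a_j=\|w\|_{I_j}\max_{I_j}|\varphi P'|,\qquad b_j=\|w\|_{I_j}\max_{I_j}|P|.$$
The trigonometric polynomial $U(u)=P(\cos(\theta+u))K(u)$ has degree at most $(s+1)n$. Bounding each Fourier coefficient by $\int|U|$ gives $|U'(0)|\le Cn^2\int|U|$. Since $K(0)\asymp n$ and $K'(0)=0$, this says
$$|(\varphi P')(\cos\theta)|\le Cn\int_{-\pi}^\pi|P(\cos(\theta+u))|K(u)\,du.$$
Split the integral according to the $I_j$ containing $\cos(\theta+u)$. By (7), and (6) with $q=1$, we get $a_i\le Cn\sum_j(1+|i-j|)^{-2}b_j$. Hence $\|a\|_{\ell_p}\le Cn\|b\|_{\ell_p}$.

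Given $0<\varepsilon<1$, choose an interval $I\subset I_j$ with $\delta(I)=\varepsilon\pi/n$ that contains a maximum point of $|P|$ on $I_j$. Concavity of the sine gives $\max_I\varphi\ge\frac\varepsilon2\max_{I_j}\varphi$. So $|I|\ge\varepsilon^2|I_j|/4$ by (2), and $\|w\|_{I_j}\le C_\varepsilon\|w\|_I$ by (5). Therefore
$$b_j\le\|w\|_{I_j}\Big(\min_I|P|+\int_I|P'|\Big)\le C_\varepsilon\|wP\|_{I_j}+\frac{\varepsilon\pi}n\,a_j.$$
Thus $\|a\|_{\ell_p}\le C_\varepsilon n\|wP\|+C\varepsilon\|a\|_{\ell_p}$. For a small fixed $\varepsilon$ the last term is absorbed. Finally, $\|w\varphi P'\|\le\|a\|_{\ell_p}$. ∎

**Lemma 6.** *Let $\alpha,\beta\ge0$ and $t>0$. For $wg\in L_p$ and every polynomial $P$,*
$$\omega_k(g,t)_w\le C\|wg\|,\qquad\omega_k(P,t)_w\le Ct^k\|w\varphi^kP^{(k)}\|.$$

*Proof.* Fix $0<h\le t$. Only the interval $G=\{z\in(-1,1):kh\varphi(z)/2\le1-|z|\}$ contributes to the norms. For $|\mu|\le k/2$ put $z_\mu=z+\mu h\varphi(z)$. On $G$ we have
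$$|dz_\mu/dz-1|\le|z|/(1+|z|)\le\tfrac12,$$
so $\|F(z_\mu)\|_G\le2\|F\|$ for every $F\in L_p$. The weight factor in $D_h$ at $z$ is at most $w(z_\mu)$. This proves the first inequality.

For the second, expand $P$ at each node $z_\mu$, $\mu=i-k/2$, by Taylor's formula about $z$ with integral remainder. The difference annihilates the Taylor polynomial of degree $k-1$. By concavity, $\varphi^2(z_{\tau\mu})\ge(1-\tau)\varphi^2(z)$ for $0\le\tau\le1$. Hence
$$D_hP(z)\le Ch^k\sum_\mu\int_0^1(1-\tau)^{k/2-1}\,|w\varphi^kP^{(k)}|(z_{\tau\mu})\,d\tau .$$
Minkowski's inequality finishes the proof. ∎

**Proof of Theorem 3.** Let $n_j=2^jN$, and let $P_j\in\mathbb P_{n_j}$ be a best approximation to $f$. Iterating Lemma 5 gives
$$\|w\varphi^\nu(P_{j+1}-P_j)^{(\nu)}\|\le Cn_j^\nu E_{n_j},\qquad0\le\nu\le k+r.\tag{9}$$
Since $E_n$ is nonincreasing,
$$n_j^\nu E_{n_j}\le2^\nu\sum_{n_{j-1}<n\le n_j}n^{\nu-1}E_n,\qquad j,\nu\ge1.\tag{10}$$

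If $r\ge1$, the hypothesis and (10) give $\sum_jn_j^rE_{n_j}<\infty$. In particular $\|w(f-P_j)\|\to0$. By (9), $P_j\to f$ in the Sobolev space $W_p^r$ of each compact subinterval of $(-1,1)$, and $\|w\varphi^r(f-P_l)^{(r)}\|\le C\sum_{j\ge l}n_j^rE_{n_j}$ for every $l$. Thus $f\in\mathbb B^r_p(w)$.

Choose $l$ with $n_l\le X<n_{l+1}$. Applying (10) to the terms $j\ge l+2$ gives
$$\|w\varphi^r(f-P_l)^{(r)}\|\le Cn_l^rE_{n_l}+C\sum_{n>X}rn^{r-1}E_n .$$
This also holds, trivially, for $r=0$.

Apply Lemma 6 with the weight $w\varphi^r$ to $(f-P_l)^{(r)}$ and to $P_l^{(r)}$. Using $2n_lt>1$, and (9) with $\nu=k+r$, we obtain
$$\omega_k(f^{(r)},t)_{w\varphi^r}\le C\sum_{n>X}rn^{r-1}E_n+Ct^k\sum_{j=1}^ln_j^{k+r}E_{n_j}+Ct^kR,$$
where $R=N^{k+r}E_N+\|w\varphi^{k+r}P_0^{(k+r)}\|$. By (10), the middle sum is at most $C\sum_{N<n\le X}n^{k+r-1}E_n$.

If $N\le k+r$, then $P_0^{(k+r)}=0$, and $R$ is at most $k+r$ times the term $n=N$ of the second sum in the theorem. If $N>k+r$, apply Lemma 5 repeatedly to $P_0-Q$, where $Q\in\mathbb P_{k+r}$ is a best approximation to $f$. This gives $R\le CN^{k+r}E_{k+r}$. ∎

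## References

1. K. A. Kopotun, D. Leviatan, I. A. Shevchuk, *On weighted approximation with Jacobi weights*, arXiv:1710.05059.
2. K. A. Kopotun, D. Leviatan, I. A. Shevchuk, *On moduli of smoothness with Jacobi weights*, Ukr. Mat. Zh. 70 (2018), 379–403; arXiv:1709.00705.
3. Z. Ditzian, V. Totik, *Moduli of Smoothness*, Springer, 1987.
4. N. X. Ky, *On approximation of functions by polynomials with weight*, Acta Math. Hungar. 59 (1992), 49–58.
5. K. A. Kopotun, *Polynomial approximation with doubling weights having finitely many zeros and singularities*, J. Approx. Theory 198 (2015), 24–62.
6. K. A. Kopotun, *Uniform polynomial approximation with $A^\ast$ weights having finitely many zeros*, arXiv:1507.04812.
7. È. A. Storozhenko, *On the approximation by algebraic polynomials of functions of class $L^p$, $0<p<1$*, Math. USSR-Izv. 11 (1977), 613–623.
8. P. P. Petrushev, V. A. Popov, *Rational Approximation of Real Functions*, Cambridge University Press, 1987.
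9. Dinh Dũng, Nguyen Van Dũng, Nguyen Dinh Hoa, *Whitney's theorem for local anisotropic polynomial $L_p$-approximation, $0<p<1$*, arXiv:1306.2093.
10. R. A. DeVore, D. Leviatan, X. M. Yu, *Polynomial approximation in $L_p$ $(0<p<1)$*, Constr. Approx. 8 (1992), 187–201.
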